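\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sh}{sh}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\mathfrak d}
\newcommand{\HH}{\mathrm H}
\newcommand{\hb}{\mathsf b}
\newcommand{\Pcl}{\mathcal P^{cl}_H}

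\title[Poisson Pseudoalgebras and Their Cohomology]{Poisson Pseudoalgebras over Triangular Hopf Algebras and Their Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the generalized classical operad of Bakalov and Wang from cocommutative to arbitrary triangular Hopf algebras $H$, and compare the two resulting cohomology theories of a Poisson $H$-pseudoalgebra. The variational and classical cohomology are isomorphic whenever the underlying algebra is the symmetric algebra of an $H$-module. When $H$ is the enveloping algebra of an $N$-dimensional Lie algebra, the comparison map is an isomorphism for all Poisson pseudobrackets on the jet algebra of a smooth affine variety if and only if the de Rham cohomology of the variety vanishes in degrees $1,\dots,N-1$. In particular, the comparison theorem for jet algebras, known for $N=1$, is false for every $N\ge2$. We also show that, contrary to a statement in the literature, the comparison map need not be injective.
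\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lie pseudoalgebras were defined in \cite{BDK01} by replacing the algebra $\F[\partial]$, which acts on a Lie conformal algebra, with a cocommutative Hopf algebra $H$. Their Poisson counterparts are due to Bakalov and Wang \cite{BW23}. A \emph{Poisson pseudoalgebra} is an $H$-module $V$ with a supercommutative associative product and a Lie pseudobracket $[a*b]\in(H\otimes H)\otimes_HV$, related by two axioms:
\begin{itemize}
\item \textbf{$H$-linearity of the product:} $h(ab)=(h_{(1)}a)(h_{(2)}b)$;
\item \textbf{Leibniz rule:} $[a*bc]=[a*b]c+(-1)^{p(b)p(c)}[a*c]b$.
\end{itemize}
Here $p$ is the parity, a negative Sweedler index indicates the antipode, and
\begin{equation}\label{action}
\bigl((f\otimes g)\otimes_He\bigr)c=(f\otimes g_{(1)})\otimes_He(g_{(-2)}c).
\end{equation}
One gets Poisson algebras for $H=\F$, Poisson vertex algebras for $H=\F[\partial]$, and their $N$-dimensional version for $H=\F[\partial_1,\dots,\partial_N]$. The ground field $\F$ has characteristic $0$ throughout.

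The main theorem of \cite{BW23} (Theorem 3.14 there) constructs an operad $\Pcl(V)$ for every cocommutative $H$. It generalizes the classical operad of \cite{BDHK19}, which goes back to Beilinson and Drinfeld \cite{BD04}; see \cite{NY23,DHK24} for other variants. Poisson pseudoalgebra structures on $V$ are the odd solutions of $[X,X]=0$ among the invariant binary operations on $\Pi V$, where $\Pi$ reverses parity. The differential $\ad_X$ defines the \emph{classical} cohomology of $V$, and the subcomplex of polyderivations defines the \emph{variational} cohomology (cf.\ \cite{DK13}). Hence there is a homomorphism of Lie superalgebras
\begin{equation}\label{phi}
\phi\colon \HH_{var}(V)\to \HH_{cl}(V).
\end{equation}

For $H=\F[\partial]$, Bakalov, De Sole, Heluani, Kac and Vignoli \cite{BDHKV21} proved that $\phi$ is an isomorphism if $V$ is an algebra of differential polynomials in finitely many variables. Recently, Butson and Nair \cite[Sect.\ 5]{BN26} proved the same for very smooth coisson algebras on a curve, which include jet algebras of smooth varieties. Both results concern one independent variable. The question for other Hopf algebras was left open in \cite{BW23}.

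In this paper, we first remove the cocommutativity assumption from the main theorem of \cite{BW23}. We construct $\Pcl$, as a pseudotensor category, for every \emph{triangular} Hopf algebra (Theorem \ref{toperad}). The part of it indexed by graphs without edges was already defined in this generality in \cite[Sect.\ 3]{BDK01}. Our compositions are given by base change isomorphisms, in the spirit of the compound structures of \cite[Sect.\ 1.3, 1.4]{BD04}. We then prove that, for any such $H$, the map $\phi$ is an isomorphism if $V$ is the symmetric algebra of an arbitrary $H$-module (Theorem \ref{tcomp}). The module need not be free or finitely generated. This settles the question of \cite{BW23} and covers all the examples given there.

In view of \cite{BN26}, one might expect that smoothness of $V$ is always enough. We show that there is a topological obstruction, and we determine it. Let $H=U(\dd)$ for a Lie algebra $\dd$ of dimension $N$, and let $V$ be the jet algebra over $H$ of a smooth geometrically connected affine variety $\mathcal X$. Then
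\begin{equation}\label{crit}
\begin{gathered}
\phi\text{ is an isomorphism for all Poisson pseudobrackets on }V\\
\Longleftrightarrow\quad \HH^i_{dR}(\mathcal X)=0\ \text{ for }\ 0<i<N.
\end{gathered}
\end{equation}
This is a special case of Theorem \ref{tsharp}, which needs no finiteness assumption on $V$. The condition is empty for $N=1$. For $N=2$ and abelian $\dd$, the answer does not depend on the pseudobracket at all: for instance, $\phi$ fails to be surjective for \emph{every} pseudobracket on the Laurent differential polynomials in two independent variables.

Finally, it is stated in \cite[Sect.\ 11]{BDHK19} and \cite[Theorem 4.22]{BW23} that $\phi$ is always injective. We give a counterexample for each cocommutative $H$ (Theorem \ref{tcounter}). The isomorphism theorem of \cite{BDHKV21} is not affected, and is reproved here.

Our plan is the following. Sect.\ \ref{s2} contains preliminaries on graphs and Hopf algebras, and Sect.\ \ref{s3} the construction of the operad. In Sect.\ \ref{s4}, we express the classical complex through the Harrison complex and prove the comparison theorem. The criterion \eqref{crit} is established in Sect.\ \ref{s5}, and the counterexample is given in Sect.\ \ref{s6}.

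\section{Preliminaries on Graphs and Hopf Algebras}\label{s2}

In this section, we fix notation and prove two lemmas. All modules are superspaces, $\Hom$ includes maps of both parities, and tensor products of maps obey the Koszul sign rule.

\subsection{Graphs and cycle relations}
A \emph{graph} on a finite set $I$ has vertex set $I$ and finitely many oriented edges, none of which is a tadpole. We write $\pi_0\Gamma$ for its set of connected components. The \emph{cycle relations} \cite{BDHK19} are:
\begin{equation}\label{cycle}
\Gamma=0\ \text{ if $\Gamma$ has a cycle},\qquad
\sum_{e\in C}\Gamma\setminus e=0\ \text{ if $C$ is an oriented cycle of $\Gamma$}.
\end{equation}
A double edge counts as a cycle, so reversing an edge changes the sign of a graph. All terms of the second relation have the same components.

Let $\mathcal T(I)$ be the span of the connected graphs on $I$ modulo \eqref{cycle}. We identify a word $i_1i_2\cdots i_n$, in which each element of $I$ occurs once, with the \emph{line} $i_1\to i_2\to\dots\to i_n$. By \cite[Theorem 4.7]{BDHK20}, the $(n-1)!$ lines starting at a fixed vertex form a basis of $\mathcal T(I)$. The next lemma is known (cf.\ \cite{SW11,BDKV19}).

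\begin{lemma}\label{lshuffle}
The space $\mathcal T(I)$ is the span of the words modulo the shuffle products $\sh(w,w')$ of pairs of nonempty words.
\end{lemma}

\begin{proof}
The relation for a triangle says that a pair of edges $r\to a$, $r\to b$ can be replaced by $(r\to a\to b)+(r\to b\to a)$. By induction, the tree formed by two lines $rw$ and $rw'$ with common first vertex equals $r\sh(w,w')$. Hence
\[
\sh(aw,bw')=a\sh(w,bw')+b\sh(aw,w')
\]
is a sum of two trees that differ only in the orientation of the edge between $a$ and $b$, and it vanishes in $\mathcal T(I)$. There are no further relations: words modulo shuffles are dual to multilinear Lie polynomials \cite{R58}, so they form a space of dimension $(n-1)!$.
\end{proof}

\subsection{Notation for triangular Hopf algebras}
Let $H$ be a purely even \emph{triangular} Hopf algebra. This means that we are given an invertible $R\in H\otimes H$ with
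\begin{gather*}
R\,\Delta(h)R^{-1}=\Delta^{op}(h),\qquad R_{21}R=1,\\
(\Delta\otimes1)R=R_{13}R_{23},\qquad (1\otimes\Delta)R=R_{13}R_{12}.
\end{gather*}
The action of $R$ followed by the flip makes the category $\cC$ of left $H$-modules symmetric monoidal. Permutations of tensor factors in $\cC$ are always performed with this symmetry. For cocommutative $H$ we take $R=1$.

The antipode $S$ is bijective \cite{R92}. This has two standard consequences.
\begin{itemize}
\item[(F1)] Inserting $1$ at any chosen position gives a linear isomorphism $H^{\otimes(n-1)}\otimes M\to H^{\otimes n}\otimes_HM$, for every $H$-module $M$ and $n\ge1$.
\item[(F2)] The tensor product of a projective $H$-module with any $H$-module is projective.
\end{itemize}
For (F1), note that for right $H$-modules $Q,Q'$ the map $q\otimes q'\otimes h\mapsto qh_{(1)}\otimes h_{(2)}\otimes q'h_{(3)}$ has inverse $q\otimes h\otimes q'\mapsto qS(h_{(1)})\otimes q'S^{-1}(h_{(3)})\otimes h_{(2)}$. For (F2), the map $h\otimes v\mapsto h_{(1)}\otimes h_{(2)}v$ identifies a free module with $H\otimes M$.

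For a finite set $I$, let $\cC_I$ be the category of $H^{\otimes I}$-modules, and denote external tensor products by $\boxtimes$. Given a map $\alpha\colon I\to J$, form the unordered tensor products in $\cC$ of copies of $H$ indexed by the fibers of $\alpha$. Their external product is an $(H^{\otimes J},H^{\otimes I})$-bimodule. Tensoring with it gives a functor
\[
\Res_\alpha\colon\cC_I\to\cC_J,\qquad
\Res_\alpha\bigl(\boxtimes_{i\in I}M_i\bigr)=\boxtimes_{j\in J}\bigotimes_{\alpha(i)=j}M_i .
\]
By Mac Lane's coherence theorem, there are associative identifications $\Res_\gamma\Res_\alpha=\Res_{\gamma\alpha}$. The tensor product of $\cC_I$ is $\Res_{I\sqcup I\to I}\circ\boxtimes$, so the functors $\Res_\alpha$ are monoidal.

Once the fibers are ordered, $\Res_\alpha$ is restriction along the homomorphism $H^{\otimes J}\to H^{\otimes I}$ given by iterated coproducts (the counit for an empty fiber). It therefore has a left adjoint $\Ind_\alpha=H^{\otimes I}\otimes_{H^{\otimes J}}-$, and $\Ind_\alpha\Ind_\gamma=\Ind_{\gamma\alpha}$.

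\subsection{Base change}
A commutative square of finite sets
\begin{equation}\label{square}
\begin{array}{ccc}
S'&\xrightarrow{\ \alpha\ }&S\\
{\scriptstyle \rho'}\downarrow\ &&\ \downarrow{\scriptstyle \rho}\\
J&\xrightarrow{\ \gamma\ }&S''
\end{array}
\end{equation}
has a \emph{base change} transformation $\beta\colon\Ind_\rho\Res_\gamma\to\Res_\alpha\Ind_{\rho'}$. It is adjoint to
\[
\Res_\gamma\to\Res_\gamma\Res_{\rho'}\Ind_{\rho'}=\Res_\rho\Res_\alpha\Ind_{\rho'}.
\]
As for any adjunctions, the base change of a horizontal or vertical composite of two squares is the composite of their base changes.

We call the square \eqref{square} \emph{acyclic} if there is a graph $\Lambda$ on $S'$ such that its image $\rho'(\Lambda)$ on $J$ has no tadpoles or cycles, and $\alpha,\gamma$ are the projections onto $S=\pi_0\Lambda$ and $S''=\pi_0\,\rho'(\Lambda)$.

\begin{lemma}\label{lbase}
The base change of an acyclic square is an isomorphism.
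\end{lemma}

\begin{proof}
Add the edges of $\Lambda$ one at a time. This writes the square as a horizontal composite of squares in which $\alpha$ identifies two elements $a,b$, their images $j,j'$ are distinct, and $\gamma$ identifies $j$ with $j'$. Consider one such square. The factors indexed by $J\setminus\{j,j'\}$ are induced in the same way on both sides, so we may assume $J=\{j,j'\}$.

Order $S'$ so that the fiber over $j$ comes first and ends with $a$, and the fiber over $j'$ starts with $b$. For an $H\otimes H$-module $M$, the map $\beta$ is then
\[
(x\otimes h\otimes y)\otimes_Hv\mapsto(x\otimes h_{(1)}\otimes h_{(2)}\otimes y)\otimes_{H\otimes H}v,
\]
where $h$ occupies the position $\alpha(a)=\alpha(b)$. Apply (F1) at this position on the left, and at the positions $a,b$ on the right. Both sides become $H^{\otimes(S'\setminus\{a,b\})}\otimes M$, and $\beta$ becomes the identity.
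\end{proof}

\section{Classical Operad over a Triangular Hopf Algebra}\label{s3}

In this section, we construct $\Pcl$ for an arbitrary triangular Hopf algebra $H$.

\subsection{Definition of $\Pcl$}
For a map of finite sets $f\colon I\to J$, an \emph{$f$-graph} is a graph on $I$ in which the two ends of each edge have the same image under $f$.

\begin{definition}
Let $M\in\cC_I$ and $M'\in\cC_J$. A \emph{classical map} $X\colon M\to M'$ \emph{over} $f$ is a family of morphisms
\[
X^\Gamma\colon\Res_{I\to\pi_0\Gamma}M\to\Ind_{\pi_0\Gamma\to J}M'\qquad\text{in }\ \cC_{\pi_0\Gamma},
\]
indexed by $f$-graphs and satisfying the cycle relations \eqref{cycle}. For $H$-modules $V_i$ and $W$, we let $\Pcl(\{V_i\}_{i\in I},W)$ be the space of classical maps $\boxtimes_iV_i\to W$ over the map from $I$ to a point.
\end{definition}

\begin{itemize}
\item \textbf{Unity} is the identity morphism, over the identity map.
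\item \textbf{Permutation actions} are given by relabeling $I$.
\item \textbf{Compositions} are defined as follows.
\end{itemize}
Let $X\colon M\to M'$ and $Y\colon M'\to M''$ be classical maps over $f\colon I\to J$ and $g\colon J\to K$, and let $\Gamma$ be a $gf$-graph. The edges of $\Gamma$ that lie in fibers of $f$ form an $f$-graph $\Gamma'$. The images of the other edges form a $g$-graph $\Gamma''$. If $\Gamma''$ has a cycle, put $(Y\circ X)^\Gamma=0$. Otherwise, $S'=\pi_0\Gamma'$, $S=\pi_0\Gamma$ and $S''=\pi_0\Gamma''$ form an acyclic square \eqref{square}, and we define $(Y\circ X)^\Gamma$ as the composite
\begin{equation}\label{comp}
\begin{split}
\Res_\alpha\Res_{I\to S'}M&\xrightarrow{X^{\Gamma'}}\Res_\alpha\Ind_{\rho'}M'
\xrightarrow{\beta^{-1}}\Ind_\rho\Res_\gamma M'\\
&\xrightarrow{Y^{\Gamma''}}\Ind_\rho\Ind_{S''\to K}M''.
\end{split}
\end{equation}
An $f$-graph is the same as a family of graphs on the fibers of $f$. Hence operations $X_j$ with inputs $f^{-1}(j)$ have an external product $\boxtimes_jX_j$, which is a classical map over $f$. The operadic composition is $Y(\{X_j\})=Y\circ\boxtimes_jX_j$.

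\subsection{Proof of the operad axioms}
Here is our first main result.

\begin{theorem}\label{toperad}
For every triangular Hopf algebra $H$, the spaces $\Pcl(\{V_i\},W)$ make the left $H$-modules into a pseudotensor category. In particular, each $H$-module $V$ defines an operad $\Pcl(V)$, graded by the number of edges. For cocommutative $H$, it is the operad of \cite{BW23}.
\end{theorem}

We need two lemmas.

\begin{lemma}\label{lcycles}
The family $Y\circ X$ satisfies the cycle relations.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of $\Gamma$. Either $C\subset\Gamma'$, or the edges of $C$ outside $\Gamma'$ form a closed walk $C''$ in $\Gamma''$ without repeated edges. So one of $\Gamma',\Gamma''$ has a cycle, and $(Y\circ X)^\Gamma=0$.

Now let $C$ be oriented. If $C\subset\Gamma'$, removing $e\in C$ changes neither $\Gamma''$ nor the square \eqref{square}, and the second relation follows from that for $X$. Suppose $C\not\subset\Gamma'$. The terms with $e\in\Gamma'$ vanish, because $C''$ survives. Removing $e\in C''$ changes neither $\Gamma'$ nor the square. The walk $C''$ is an edge-disjoint union of oriented cycles. If every $\Gamma''\setminus e$ with $e\in C''$ has a cycle, all terms vanish. Otherwise $C''$ is a single cycle, $\beta$ is invertible, and the relation follows from that for $Y$.
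\end{proof}

\begin{lemma}\label{lassoc}
For classical maps $X,Y,Z$ over $I_0\to I_1\to I_2\to I_3$, we have $Z\circ(Y\circ X)=(Z\circ Y)\circ X$.
\end{lemma}

\begin{proof}
Fix a graph $\Gamma$ on $I_0$ whose edges lie in fibers over $I_3$. Say that an edge has level $l$ if its ends are first identified in $I_l$. Let $\Gamma_l$ be the graph on $I_{l-1}$ formed by the edges of level $l$. For $i\le l$, let $S_{il}$ be the set of components of the graph on $I_i$ formed by the edges of levels $i+1,\dots,l$. We get a commutative diagram with three squares:
\[
\begin{array}{ccccc}
S_{01}&\to&S_{02}&\to&S_{03}\\
\downarrow&A&\downarrow&B&\downarrow\\
S_{11}&\to&S_{12}&\to&S_{13}\\
&&\downarrow&C&\downarrow\\
&&S_{22}&\to&S_{23}
\end{array}
\]
Both sides of the identity vanish on $\Gamma$ if $\Gamma_2$ or $\Gamma_3$ has a cycle. Assume neither has. By the first paragraph of the previous proof, the edges of levels $2$ and $3$ then form no cycle on $I_1$. Thus $A$, $B$, $C$ and the two composite rectangles are acyclic.

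The left side uses the base changes of $A$ and of the vertical composite of $B$ and $C$. Omitting the functors applied to each map, it equals
\[
Z^{\Gamma_3}\,(\beta_C^{-1}\beta_B^{-1})\,Y^{\Gamma_2}\,\beta_A^{-1}X^{\Gamma_1}.
\]
The right side uses $C$ and the horizontal composite of $A$ and $B$, and equals
\[
Z^{\Gamma_3}\,\beta_C^{-1}\,Y^{\Gamma_2}\,(\beta_B^{-1}\beta_A^{-1})X^{\Gamma_1}.
\]
The two agree because $\beta_B$ is natural with respect to the morphism $Y^{\Gamma_2}$ of $\cC_{S_{12}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toperad}]
The functors $\Res$, $\Ind$ and the maps $\beta$ commute with external products, and hence so does \eqref{comp}. The associativity axiom therefore follows from Lemmas \ref{lcycles} and \ref{lassoc}. The unity axiom is clear. Equivariance holds because \eqref{comp} involves no ordering of any set. The grading is respected since each edge of $\Gamma$ belongs to exactly one of $\Gamma',\Gamma''$.

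Let $H$ be cocommutative. A morphism in $\cC_{\pi_0\Gamma}$ is then a componentwise $H$-linear map in the sense of \cite{BW23}. Suppose $f$ collapses one group of vertices, on which $\Gamma'$ has $s$ components. Let $u_k$ be the tensor product of the arguments outside this group that are connected to the $k$-th component. Ignoring the unaffected components, $\beta$ is the map
\begin{multline*}
(h_1\otimes\dots\otimes h_s)\otimes_H(x\otimes u_1\otimes\dots\otimes u_s)\\
\mapsto\bigl((h_{1(1)}\otimes\dots\otimes h_{s(1)})\otimes_Hx\bigr)\otimes h_{1(2)}u_1\otimes\dots\otimes h_{s(2)}u_s.
\end{multline*}
Its inverse sends $\bigl((h_1\otimes\dots\otimes h_s)\otimes_Hx\bigr)\otimes u_1\otimes\dots\otimes u_s$ to
\[
(h_{1(1)}\otimes\dots\otimes h_{s(1)})\otimes_H(x\otimes h_{1(-2)}u_1\otimes\dots\otimes h_{s(-2)}u_s).
\]
Substituting this in \eqref{comp} gives the $\circ_k$-products of \cite[Sect.\ 3.2]{BW23}.
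\end{proof}

\begin{remark}
The binary operations supported on connected graphs form the space $\Hom_H(V_1\otimes V_2,W)$. By the Yoneda lemma, a natural action of the transposition on these spaces amounts to a natural isomorphism $V_1\otimes V_2\cong V_2\otimes V_1$. This is why triangularity is the appropriate hypothesis. It holds for all Drinfeld twists of cocommutative Hopf algebras, and also for Sweedler's $4$-dimensional Hopf algebra, which is not such a twist.
\end{remark}

\section{Cohomology of Poisson $H$-Pseudoalgebras}\label{s4}

In this section, $H$ is still any triangular Hopf algebra. We describe the columns of the classical bicomplex and deduce the comparison theorem.

\subsection{Classical and variational complexes}
Let $V$ be an $H$-module and $U=\Pi V$. Denote by $C^n_{cl}$ the space of $S_n$-invariants in $\Pcl(U)(n)$, and by $|Y|$ the parity of an element. For $Y\in C^n_{cl}$ and $Z\in C^l_{cl}$, let $Y\square Z$ be the sum, over all $l$-element subsets $K$ of the $n+l-1$ inputs, of the compositions in which $Z$ is applied to $K$ and the result is inserted in $Y$. The supercommutator of $\square$ is a Lie superalgebra bracket \cite[Sect.\ 3]{BDHK19}.

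\begin{definition}
A \emph{Poisson $H$-pseudoalgebra} structure on $V$ is an odd element $X\in C^2_{cl}$ with $[X,X]=0$.
\end{definition}

For cocommutative $H$, this is the notion from the introduction \cite[Theorem 4.10]{BW23}. In general, put $m=X^{1\to2}\colon U\otimes U\to U$ and define a product on $V$ by $m(a\otimes b)=(-1)^{p(a)}ab$. Invariance of $X$ says that $m$ is skewsymmetric. Evaluating $X\square X$ on $1\to2\to3$ gives $m(m\otimes1)+m(1\otimes m)=0$. These two identities mean that $V$ is a commutative associative algebra in $\cC$.

\emph{From now on, we assume that this algebra is unital}, and write $\bar V=V/\F1$. Let $\tau\colon U\to V$ be the identity, viewed as an odd map. Then $U$ is a $V$-module, with action $\mu$ determined by $m=\mu(\tau\otimes1)$.

Let $C^{s,r}\subset C^{s+r}_{cl}$ consist of the elements supported on graphs with $s$ components and $r$ edges. Write $X=X_0+X_1$ according to the number of edges. We obtain a first quadrant bicomplex with differentials
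\[
d_0=\ad_{X_0}\colon C^{s,r}\to C^{s+1,r},\qquad d_1=\ad_{X_1}\colon C^{s,r}\to C^{s,r+1}.
\]
Its total complex is the \emph{classical complex}. The \emph{variational complex} is the subcomplex $C^s_{var}=\ker(d_1|_{C^{s,0}})$; this agrees with the definition in \cite{BW23} by Lemma 4.21 there. The inclusion induces the map \eqref{phi}.

\subsection{The Harrison complex}\label{sharr}
Modules over $V$ in $\cC$ are the same as modules over the smash product $\cD=V\#H$. This is a free right $H$-module, and $\cD\otimes_HQ=V\otimes Q$ for every $H$-module $Q$. Likewise, $V^{\boxtimes s}$-modules in $\cC_{\{1,\dots,s\}}$ are $\cD^{\otimes s}$-modules.

The Hochschild boundary on $\bigoplus_{n\ge1}V\otimes U^{\otimes n}$ is the odd $\cD$-linear map $\hb=\hb''-\hb'$ given on $1\otimes U^{\otimes n}$ by
\begin{equation}\label{hoch}
\hb'=\sum_{i=1}^{n-1}1^{\otimes(i-1)}\otimes m\otimes1^{\otimes(n-i-1)},\qquad
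\hb''=(\tau\otimes1^{\otimes(n-1)})(1-c_n),
\end{equation}
where $c_n$ moves the last factor to the front. Let $\mathcal L_n(U)$ be the quotient of $U^{\otimes n}$ by the shuffle products.

The first Eulerian idempotents in $\mathbb Q[S_n]$ commute with $\hb$, and their kernels are spanned by the shuffle products (\cite{B68,GS87}, \cite[Sect.\ 4.5]{L98}). These statements are multilinear identities, so they hold in $\cC$. Hence the \emph{Harrison complex}
\[
\LL_r=V\otimes\mathcal L_{r+1}(U),\qquad r\ge0,
\]
is a direct summand of the Hochschild complex. The cokernel $\Omega$ of $\LL_1\to\LL_0$ is the module of K\"ahler differentials, with reversed parity.

We also use the normalized complex $\bar\LL_r=V\otimes\mathcal L_{r+1}(\Pi\bar V)$. The Hochschild complex comes from a simplicial $\cD$-module, so its projection to the normalized Hochschild complex is a $\cD$-linear homotopy equivalence. This projection commutes with the Eulerian idempotents. Therefore
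\begin{equation}\label{norm}
\LL\to\bar\LL\quad\text{is a $\cD$-linear homotopy equivalence.}
\end{equation}

Next, let $\Res$ and $\Ind$ refer to the map from $S=\{1,\dots,s\}$ to a point, and put $M_s=\Ind U=H^{\otimes s}\otimes_HU$. For $Q\in\cC_S$, the projection map
\begin{equation}\label{proj}
\Ind(\Res Q\otimes U)\to Q\otimes M_s
\end{equation}
is invertible. Indeed, it is the base change, evaluated on $Q\boxtimes U$, for $\rho'\colon S\sqcup S\to S\sqcup\{*\}$ and the graph joining the two copies of each element of $S$; the image of this graph is a star.

Take $Q=V^{\boxtimes s}$, and compose the inverse of \eqref{proj} with the action of $V^{\otimes s}$ on $U$. Since the projection map for $Q\otimes Q'$ is the composite of those for $Q$ and $Q'$, this makes $M_s$ a $\cD^{\otimes s}$-module. We denote by $\mu_k$ the action of the $k$-th copy of $V$ (cf.\ \eqref{action}).

The following description is modeled on the cases $H=\F$ \cite{GK04,F06} and $H=\F[\partial]$ \cite{BDKV19,BDHKV21}; see also \cite{BN26}.

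\begin{proposition}\label{pcolumns}
There are isomorphisms
\[
C^{s,r}\cong\Hom_{\cD^{\otimes s}}\bigl((\LL^{\boxtimes s})_r,M_s\bigr)^{S_s}
\]
under which $d_1Y=(-1)^{|Y|}Y\circ\hb$. Consequently, $C^s_{var}\cong\Hom_{\cD^{\otimes s}}(\Omega^{\boxtimes s},M_s)^{S_s}$.
\end{proposition}

\begin{proof}
An operation supported on graphs with $s$ components is a family of $H^{\otimes s}$-linear maps
\[
\boxtimes_{k=1}^s\bigl(\mathcal T(I_k)\otimes U^{\otimes I_k}\bigr)\to M_s,
\]
indexed by the ordered partitions $I_1\sqcup\dots\sqcup I_s$ of the inputs and compatible with reordering the parts. By Lemma \ref{lshuffle}, the coinvariants of $\mathcal T(I_k)\otimes U^{\otimes I_k}$ under permutations of $I_k$ are $\mathcal L_{|I_k|}(U)$. So the invariant operations are the $S_s$-invariant maps $\bigl(\bigoplus_n\mathcal L_n(U)\bigr)^{\boxtimes s}\to M_s$. Extending them $V^{\boxtimes s}$-linearly gives the isomorphism.

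It suffices to compute $d_1Y=X_1\square Y-(-1)^{|Y|}Y\square X_1$ on a disjoint union of $s$ lines. In $Y\square X_1$, the subset $K$ contributes only if it is an edge. Collapsing this edge shortens one line, and $\beta$ is the identity. Thus $Y\square X_1=Y\circ\hb'$.

In $X_1\square Y$, the subset $K$ is the complement of one vertex $j$. It contributes only if exactly one edge meets $j$, that is, if $j$ is an end of a line with at least two vertices, say the $k$-th line. In this case $\beta$ is the map \eqref{proj} for $Q=\F\boxtimes\dots\boxtimes U\boxtimes\dots\boxtimes\F$, with $U$ in position $k$. After the $j$-th argument is moved to the front, the contribution is
\[
\pm\,\mu_k(\tau\otimes1)(1\otimes Y)=\pm(-1)^{|Y|}\mu_k(1\otimes Y)(\tau\otimes1).
\]
The sign is plus if $j$ is the first vertex of its line. It is minus if $j$ is the last one, since the edge is then reversed. The map $\mu_k(1\otimes Y)$ is the linear extension of $Y$. Comparing with \eqref{hoch}, we get $X_1\square Y=(-1)^{|Y|}Y\circ\hb''$.

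The last claim follows from the right exactness of $\boxtimes$.
\end{proof}

\subsection{The comparison theorem}
We borrow the following term from \cite[Sect.\ 2.3]{BD04}, but impose no finiteness condition.

\begin{definition}
The algebra $V$ is \emph{very smooth} if $\Omega$ is a projective $\cD$-module and $\LL\to\Omega$ is a quasi-isomorphism.
\end{definition}

For cocommutative $H$, the second condition does not involve $H$. By the Hochschild--Kostant--Rosenberg (HKR) theorem, it holds for smooth $\F$-algebras \cite[Sect.\ 3.4, 4.5]{L98}, and hence for their filtered colimits.

\begin{theorem}\label{tcomp}
Let $H$ be a triangular Hopf algebra and $V$ a Poisson $H$-pseudoalgebra. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] as an algebra in $\cC$, $V$ is the symmetric algebra $S(E)$ of an $H$-module $E$;
\item[(b)] $V$ is very smooth and $\bar V$ is a projective $H$-module.
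\end{enumerate}
Then $\phi\colon\HH_{var}(V)\to\HH_{cl}(V)$ is an isomorphism of Lie superalgebras.
\end{theorem}

\begin{proof}
It is enough to show that $\LL\to\Omega$ is a $\cD$-linear homotopy equivalence. Indeed, $\LL^{\boxtimes s}\to\Omega^{\boxtimes s}$ is then a homotopy equivalence, and remains one after applying $\Hom_{\cD^{\otimes s}}(-,M_s)$. The resulting map is $S_s$-equivariant, and taking invariants is exact. By Proposition \ref{pcolumns}, each column $C^{s,\bullet}$ is a resolution of $C^s_{var}$. Since the bicomplex lies in the first quadrant, $\phi$ is an isomorphism.

(a) Let $K$ be the augmented complex $\LL\to\Omega\to0$. It is built from tensor powers of $E$ using only permutations, sums and cokernels. Thus
\[
K=\bigoplus_{n\ge0}K(n)\otimes_{S_n}E^{\otimes n},
\]
where $K(n)$ is the multilinear part of the same complex for $\F[x_1,\dots,x_n]$. By the HKR theorem, $K(n)$ is exact. By Maschke's theorem, it has an $S_n$-linear contraction. Hence $K$ has an $H$-linear contraction $\sigma$.

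Every term of $K$ has the form $K_r=V\otimes Q_r$, including $K_{-1}=\Omega=V\otimes\Pi E$. Put $\kappa_{-2}=0$, and define $\kappa_r\colon K_r\to K_{r+1}$ inductively as the $V$-linear extension of $\sigma(1-\kappa_{r-1}\hb)|_{Q_r}$. It is $\cD$-linear. If $\hb\kappa+\kappa\hb=1$ on $K_{r-1}$, then $\hb(1-\kappa_{r-1}\hb)=0$. It follows that $\hb\kappa_r=1-\kappa_{r-1}\hb$ on $Q_r$, and therefore on $K_r$. So $\kappa$ is a $\cD$-linear contraction of $K$.

(b) The module $\mathcal L_n(\Pi\bar V)$ is a direct summand of $(\Pi\bar V)^{\otimes n}$, so it is $H$-projective by (F2). Thus $\bar\LL$ is a projective resolution of the projective $\cD$-module $\Omega$, and $\bar\LL\to\Omega$ is a homotopy equivalence. Now use \eqref{norm}.
\end{proof}

\begin{example}
Part (a) applies to $S(L)$ for every Lie pseudoalgebra $L$ over a cocommutative $H$. It also applies to the superboson, superfermion, affine, type $W$ and type $K$ examples of \cite[Sect.\ 4.4]{BW23}. For $H=\F[\partial]$ and $E$ free of finite rank, it is the main theorem of \cite{BDHKV21}.
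\end{example}

\section{Poisson Pseudoalgebras over Enveloping Algebras}\label{s5}

In this section, we show that the projectivity of $\bar V$ in Theorem \ref{tcomp}(b) is necessary, and that it is a topological condition. We take $H=U(\dd)$, where $\dd$ is a Lie algebra of finite dimension $N\ge1$.

\subsection{The de Rham criterion}
For a purely even commutative algebra $V$, let $(\Omega^\bullet,d)$ be its algebraic de Rham complex over $\F$, with cohomology $\HH^\bullet_{dR}(V)$. Parity plays no role here, so we identify $\Omega$ with $\Omega^1$ and $U$ with $V$.

\begin{theorem}\label{tsharp}
Let $V$ be a purely even, reduced, very smooth commutative algebra in $\cC$ with $\HH^0_{dR}(V)=\F$. The following are equivalent:
\begin{enumerate}
\item $\phi$ is an isomorphism for every Poisson pseudobracket on $V$;
\item $\phi$ is an isomorphism for the zero pseudobracket;
\item $\bar V$ is a projective $H$-module;
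\item $\HH^i_{dR}(V)=0$ for $0<i<N$.
\end{enumerate}
If $k<N$ is the least positive integer with $\HH^k_{dR}(V)\ne0$, then for the zero pseudobracket $\phi$ is not surjective in degree $N-k+2$.
\end{theorem}

\subsection{Proof of the criterion}
We keep the hypotheses of Theorem \ref{tsharp}. Recall that $\Ext^q_H(Q,M)=\HH^q(\dd,\Hom(Q,M))$, which vanishes for $q>N$.

\begin{lemma}\label{lext}
Let $k\ge1$, and suppose that $\HH^i_{dR}(V)=0$ for $0<i<k$. For every $H$-module $M$ and $n,q\ge1$, we have
\begin{equation}\label{ext1}
\Ext^q_H(\bar V^{\otimes n},M)=0\qquad\text{if }\ q+nk>N.
\end{equation}
If $k<N$, there is an isomorphism, natural in $M$,
\begin{equation}\label{ext2}
\Ext^{N-k}_H(\bar V,M)\cong\Hom\bigl(\HH^k_{dR}(V),\HH^N(\dd,M)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The $\cD$-module $\Omega^1$ is a direct summand of $V\otimes P$ for a free $H$-module $P$. For $i\ge1$, the $H$-module $\Omega^i$ is a summand of $\Omega^1\otimes_V\Omega^{i-1}$, and hence of $P\otimes\Omega^{i-1}$. So it is projective by (F2).

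With $Q=\Omega^k/d\Omega^{k-1}$, we have an exact sequence of $H$-modules
\[
0\to\bar V\to\Omega^1\to\dots\to\Omega^k\to Q\to0.
\]
Its $k$ middle terms stay projective after tensoring with any module. Shifting dimension $n$ times, we get
\[
\Ext^q_H(\bar V^{\otimes n},M)\cong\Ext^{q+nk}_H(Q^{\otimes n},M),\qquad q\ge1,
\]
which proves \eqref{ext1}.

Next, consider $0\to\HH^k_{dR}(V)\to Q\to d\Omega^k\to0$. Since $d\Omega^k$ is a submodule of the projective module $\Omega^{k+1}$, we have $\Ext^q_H(d\Omega^k,M)=0$ for $q\ge N$. Hence $\Ext^N_H(Q,M)\cong\Ext^N_H(\HH^k_{dR}(V),M)$. By Cartan's formula, derivations of $V$ act trivially on de Rham cohomology. This gives \eqref{ext2}.
\end{proof}

\begin{lemma}\label{ltop}
If $\Omega^1\ne0$, then $\HH^N(\dd,V)\ne0$.
\end{lemma}

\begin{proof}
Put $\chi(\partial)=\operatorname{tr}\ad\partial$ for $\partial\in\dd$. The space $\HH^N(\dd,V)$ is the quotient of $V$ by the images of the operators $\partial-\chi(\partial)$. We will construct a nonzero variational derivative on it.

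Since $\Omega^1$ is projective, there is a nonzero $\cD$-linear map $\Omega^1\to\cD$. Let $D_a$ be the image of $da$. Then $D_{ab}=aD_b+bD_a$ and $D_{ha}=hD_a$ for $h\in H$. Let $*$ be the anti-involution of $\cD$ that fixes $V$ and has $\partial^*=\chi(\partial)-\partial$. Define $\mathcal E(a)=D_a^*(1)\in V$. We have
\[
\mathcal E\bigl((\partial-\chi(\partial))a\bigr)=-D_a^*(\partial1)=0,
\]
so it remains to prove that $\mathcal E\ne0$.

Filter $\cD$ by order. The associated graded algebra $V\otimes S(\dd)$ is commutative and reduced. Choose $a$ with $D_a\ne0$, let $\xi$ be the symbol of $D_a$, and write $D_a^*=\sum_ic_ih_i$ with $c_i\in V$, $h_i\in H$. Let $g=\partial^n$ for some $0\neq\partial\in\dd$. Then
\[
b:=\tfrac12\,\mathcal E\bigl((ga)^2\bigr)=D_a^*(g^*ga),\qquad
D_b=D_a^*\,g^*g\,D_a+\sum_i(h_ig^*ga)D_{c_i}.
\]
The last sum has order bounded independently of $n$. The first term has order at least $2n$, with symbol $\pm\xi^2\partial^{2n}\ne0$. Hence $b\ne0$ for large $n$.
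\end{proof}

\begin{proof}[Proof of Theorem \ref{tsharp}]
Formula \eqref{ext1} with $k=N$ and $n=1$ gives (4)$\Rightarrow$(3). Theorem \ref{tcomp}(b) gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial. It remains to prove the last assertion, which implies (2)$\Rightarrow$(4).

Since $\bar\LL$ is a resolution of $\Omega$, there is a first quadrant spectral sequence
\[
E_1^{r,q}=\Ext^q_{\cD}(\bar\LL_r,V)=\Ext^q_H\bigl(\mathcal L_{r+1}(\Pi\bar V),V\bigr)\ \Longrightarrow\ \Ext^{r+q}_{\cD}(\Omega,V).
\]
The limit vanishes in positive degrees, as $\Omega$ is projective. By \eqref{norm} and Proposition \ref{pcolumns}, we have $E_2^{r,0}=\HH^r(C^{1,\bullet},d_1)$.

Put $l=N-k\ge1$. By \eqref{ext2} and Lemma \ref{ltop}, the term $E_1^{0,l}$ is nonzero. No differential enters it. For $1\le r\le l$, the differential on the $r$-th page maps it to a subquotient of $E_1^{r,\,l-r+1}$. This is zero by \eqref{ext1}, because
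\[
(l-r+1)+(r+1)k=N+1+r(k-1)>N.
\]
As $E_\infty^{0,l}=0$, the next differential embeds $E_1^{0,l}$ in a quotient of $E_2^{l+1,0}$. Therefore $\HH^{l+1}(C^{1,\bullet},d_1)\ne0$.

For the zero pseudobracket, $d_0=0$. Then $\HH^n_{cl}(V)=\bigoplus_{s+r=n}\HH^r(C^{s,\bullet},d_1)$, and the image of $\phi$ is the summand with $r=0$. Thus $\phi$ is not surjective in degree $l+2$.
\end{proof}

\subsection{Arbitrary pseudobrackets}
When the first obstruction occurs in degree $N-1$, we can also treat nonzero pseudobrackets. The extra class is the obstruction to extending the Poisson structure along a deformation of the $H$-module $V$.

\begin{proposition}\label{pevery}
In the setting of Theorem \ref{tsharp}, suppose that $k=N-1\ge1$ is the least positive integer with $\HH^k_{dR}(V)\ne0$, and that the map $\HH^N(\dd,\F)\to\HH^N(\dd,V)$ is nonzero. Then for every Poisson pseudobracket on $V$, the map $\phi$ is not surjective in degree $3$.
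\end{proposition}

\begin{proof}
By \eqref{ext2}, there is a $1$-cocycle $\partial\mapsto e_\partial$ of $\dd$ with values in $\Hom(\bar V,\F)$ whose class in $\HH^1(\dd,\Hom(\bar V,V))$ is nonzero. Let $\widetilde V=V[\varepsilon]/(\varepsilon^2)$, with $\partial\in\dd$ acting as $\partial+\varepsilon e_\partial$. We lift the product and the pseudobracket to $\widetilde V$.

Let $\delta$ be the Hochschild coboundary. The product $ab+\varepsilon c(a,b)$ is $H$-linear exactly when $\partial\cdot c=\delta e_\partial$ for all $\partial$. Here $\delta e$ is a $1$-cocycle with values in $\Hom(S^2\bar V,V)$. Since $1+2k>N$, a symmetric solution $c$ exists by \eqref{ext1}.

The pseudobracket lies in $C^2_{var}$, so it factors through the projective $H\otimes H$-module $\Omega\boxtimes\Omega$. Hence it lifts to an $H$-bilinear map $B\colon V\boxtimes V\to H^{\otimes2}\otimes_H\widetilde V$, which we may skewsymmetrize. Put
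\[
[(a+\varepsilon a')*(b+\varepsilon b')]=B(a,b)+\varepsilon\bigl([a'*b]+[a*b']\bigr).
\]
This is $H$-bilinear, because $e_\partial$ takes values in $\F1$ and $[1*b]=0$.

The two lifts form an odd invariant binary operation $\widetilde X$ on $\Pi\widetilde V$, which is $\varepsilon$-bilinear and reduces to $X$. Therefore $\widetilde X\square\widetilde X=\varepsilon Z$ for some $Z\in C^3_{cl}$. The identity $[\widetilde X,[\widetilde X,\widetilde X]]=0$ gives $[X,Z]=0$. The component of $Z$ in $C^{1,2}$ is the associator $\pm\delta c$.

Suppose that the class of $Z$ lies in the image of $\phi$. Since $C^{0,2}=0$, we get $\delta c\in d_1C^{1,1}$. So, after adding a symmetric $H$-linear map to $c$, we may assume $\delta c=0$. Now $\LL$ is a $V$-projective resolution of the projective $V$-module $\Omega$. Hence $c=\delta\psi$ for some linear map $\psi\colon V\to V$.

The cocycle $e_\partial-\partial\cdot\psi$ then takes values in $\ker\delta=\Hom_V(\Omega,V)$. This module is a summand of $\Hom(P,V)$ with $P$ free over $H$, so its first cohomology vanishes. After changing $\psi$, we have $e_\partial=\partial\cdot\psi$. Evaluation at $1$ shows that $\psi(1)$ is $\dd$-invariant. Subtracting multiplication by $\psi(1)$, we may assume $\psi\in\Hom(\bar V,V)$. This contradicts the choice of $e$.
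\end{proof}

\subsection{Examples: jet algebras}
Let $\mathcal X=\operatorname{Spec}A$ be a smooth geometrically connected affine variety. Its \emph{jet algebra} $JA$ is the universal commutative algebra in $\cC$ that receives an algebra homomorphism from $A$. It is the quotient of $S(H\otimes A)$ by the relations $h\otimes ab=(h_{(1)}\otimes a)(h_{(2)}\otimes b)$ and $h\otimes1=\epsilon(h)$, where $\epsilon$ is the counit.

\begin{corollary}\label{cjets}
The equivalence \eqref{crit} holds for $V=JA$. If $\dd$ is unimodular and the first nonzero de Rham cohomology of $\mathcal X$ in positive degree occurs in degree $N-1$, then $\phi$ is not surjective for any Poisson pseudobracket on $JA$.

In particular, let $H=\F[\partial_1,\partial_2]$ and fix any Poisson pseudobracket on $JA$. Then $\phi$ is an isomorphism if and only if $\HH^1_{dR}(\mathcal X)=0$.
\end{corollary}

\begin{proof}
We check the hypotheses, using standard properties of jets. For a commutative algebra $B$, homomorphisms $JA\to B$ correspond to homomorphisms from $A$ to the convolution algebra $\Hom(H,B)$. By the Poincar\'e--Birkhoff--Witt theorem, the latter is $B[[t_1,\dots,t_N]]$. So $JA$ is the filtered colimit of the coordinate rings of the finite order jet schemes of $\mathcal X$ in $N$ variables. These are smooth, by the infinitesimal lifting criterion. Hence $JA$ is reduced and $\LL\to\Omega$ is a quasi-isomorphism.

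By the universal property, $H$-linear derivations from $JA$ to a $\cD$-module correspond to derivations from $A$ to that module. Thus $\Omega^1=\cD\otimes_A\Omega^1_A$ is projective, and $JA$ is very smooth. Rescaling the $t_i$ gives a nonnegative grading of the algebra $JA$ with degree zero part $A$. Cartan's formula for the Euler derivation yields $\HH_{dR}(JA)=\HH_{dR}(\mathcal X)$. So Theorem \ref{tsharp} applies.

A closed point of $\mathcal X$ gives an $H$-linear homomorphism from $JA$ to its residue field, with trivial action. Hence $\F1$ is a direct summand of the $H$-module $JA$. For unimodular $\dd$ we have $\HH^N(\dd,\F)=\F$, so Proposition \ref{pevery} applies.
\end{proof}

\begin{example}
The affine quadric $x_0^2+\dots+x_k^2=1$, $k\ge1$, has the de Rham cohomology of a $k$-sphere. The comparison theorem holds for its jet algebra exactly when $N\le k$, so every threshold occurs. Likewise, for $\mathcal X=SL_2$ it holds when $N\le3$, and it fails for every pseudobracket when $H=\F[\partial_1,\dots,\partial_4]$.
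\end{example}

\begin{example}
Let $H=\F[\partial_1,\partial_2]$, and consider the free boson $S(Hu)$ with $[u*u]=(\partial_1\otimes1)\otimes_H1$. By Theorem \ref{tcomp}, $\phi$ is an isomorphism. Inverting $u$ gives the jet algebra of $\F[u^{\pm1}]$, and $\phi$ is no longer surjective in degree $3$.
\end{example}

\begin{remark}
When condition (4) of Theorem \ref{tsharp} fails and Proposition \ref{pevery} does not apply, we have not determined whether $\phi$ can be an isomorphism for a particular nonzero pseudobracket.
\end{remark}

\section{Failure of Injectivity}\label{s6}

The variational complex is always a subcomplex of the classical one. Moreover, $\phi$ is injective in degrees at most $2$: we have $C^0_{cl}=C^0_{var}$, and if $Z\in C^1_{cl}=C^{1,0}$ has $\ad_XZ\in C^{2,0}$, then $d_1Z=0$. In this section, we show that injectivity can fail in the next degree.

\begin{theorem}\label{tcounter}
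For every cocommutative Hopf algebra $H$, there is a purely even unital Poisson $H$-pseudoalgebra $V$ for which $\phi\colon\HH^3_{var}(V)\to\HH^3_{cl}(V)$ is not injective.
\end{theorem}

\begin{proof}
Let $A$ be the symmetric algebra of the free $H$-module on even generators $x,y,z,w$. It is an integral domain. Write $A=A_+\oplus A_-$ according to whether the degree in $Hw$ is even or odd. Let $\{\,*\,\}$ be the skewsymmetric $H$-bilinear map satisfying the Leibniz rule whose only nonzero values on generators are, up to skewsymmetry,
\[
\{y*z\}=(1\otimes1)\otimes_Hw,\qquad\{x*w\}=(1\otimes1)\otimes_H1.
\]
It exists because $\Omega^1_A$ is free over $A\#H$ on $dx,dy,dz,dw$. It is odd for the grading $A_\pm$. Its Jacobiator
\[
\mathrm{Jac}(a,b,c)=\{a*\{b*c\}\}-(12)\{b*\{a*c\}\}-\{\{a*b\}*c\}
\]
is even for this grading, and
\begin{equation}\label{jac}
\mathrm{Jac}(x,y,z)=(1\otimes1\otimes1)\otimes_H1.
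\end{equation}

Adjoin an even $H$-invariant variable $\eta$ and put $t=\eta^2$. The subalgebra $\widetilde A=A_+[t]\oplus\eta A_-[t]$ of $A[\eta]$ is preserved both by the bracket $\eta\{\,*\,\}$ and by $\mathrm{Jac}$. The Jacobiator of $\eta\{\,*\,\}$ is $t\,\mathrm{Jac}$. Therefore
\[
V=\widetilde A/t\widetilde A=A_+\oplus\mathfrak n,\qquad\mathfrak n=\eta A_-,
\]
is a Poisson pseudoalgebra. We have $\mathfrak n^2=0$, and the pseudobracket takes values in $H^{\otimes2}\otimes_H\mathfrak n$. Let $Z\in C^{3,0}$ be the reduction of $\mathrm{Jac}$ modulo $t$.

As an $H$-module, $\widetilde A=V[t]$. Its product and bracket therefore give an element $X+tX'$ with $X'\in C^2_{cl}$. By the proof of \cite[Theorem 4.10]{BW23}, the components of its $\square$-square with two, one and zero edges are, up to sign, the associator, the defect of the Leibniz rule and the Jacobiator. The first two vanish. Taking the coefficient of $t$, we get $[X,X']=\pm Z$. So $Z$ is a classical coboundary. In particular $d_0Z=d_1Z=0$, and $Z$ is a variational cocycle.

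Suppose that $Z=d_0Y$ with $Y\in C^2_{var}$. For $a\in V$ and $0\ne c\in\mathfrak n$, write $Y(a\otimes c)=\sum_i(h_i\otimes1)\otimes_Hv_i$ with linearly independent $h_i$. The Leibniz rule and \eqref{action} give
\[
0=Y(a\otimes c^2)=2\sum_i(h_i\otimes1)\otimes_Hv_ic.
\]
By (F1), $v_ic=0$ for all $i$. Since $A$ is a domain, $v_i\in\mathfrak n$. Thus $Y$ takes values in $H^{\otimes2}\otimes_H\mathfrak n$ whenever one argument lies in $\mathfrak n$. It follows that both $X_0\square Y$ and $Y\square X_0$ take values in $H^{\otimes3}\otimes_H\mathfrak n$. This contradicts \eqref{jac}.
\end{proof}

\begin{example}
For $H=\F$, put $q=w^2$ and $\nu=\eta w$. The counterexample is the Poisson algebra $\F[x,y,z,q,\nu]/(\nu^2)$ with $[y,z]=\nu$, $[x,q]=2\nu$, and the remaining brackets of generators zero. The trivector $\partial_x\wedge\partial_y\wedge\partial_z$ represents a nonzero element of the kernel of $\phi$.
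\end{example}

\end{document}
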